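\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\prob}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{The divisible sandpile without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the divisible sandpile with i.i.d.\ masses of arbitrary law. On every infinite vertex-transitive graph, non-constant masses of mean one explode. On $\Z^d$ we give a necessary and sufficient condition for stabilization that covers all laws, including those without a mean. On graphs of bounded degree we prove explosion under a positivity condition which contains the known cases, and we show that mean one alone is not enough, even when all moments of order less than two are finite. We also extend the stable scaling limit of the odometer on the torus to full domains of attraction and to Sobolev topologies.
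\end{abstract}
\maketitle

\section{Introduction}
In the divisible sandpile of Levine and Peres \cite{LP}, each vertex $x$ of a graph carries a real mass $s(x)$. A vertex with mass above $1$ keeps one unit and shares the rest equally among its neighbours. The configuration \emph{stabilizes} if every vertex emits a finite total amount, and \emph{explodes} otherwise. The basic problem is to decide which of the two happens for i.i.d.\ masses.

Following work of Fey, Meester and Redig \cite{FMR} on the abelian sandpile, Levine, Murugan, Peres and Ugurcan \cite{LMPU} showed that on a vertex-transitive graph the sandpile stabilizes if $\E s<1$ and explodes if $\E s>1$. For non-constant masses with $\E s=1$ they proved explosion when the variance is finite or the graph is recurrent.

Cipriani, Hazra and Ruszel \cite{CHR} treated the cases $\E s=\pm\infty$. At $\E s=1$ they proved explosion for symmetric $s-1$ in the normal domain of attraction of a stable law, under conditions on the Green's function. For such variables they also found an $\alpha$-stable scaling limit of the odometer on the torus, the Gaussian case being in \cite{CHR0}.

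The strongest explosion result we know is due to Bou-Rabee, Peres and Sava-Huss \cite[Theorem 1.2]{BPS}. On every infinite graph of bounded degree, non-constant masses explode if $\E s>1$, or if $\E s=1$ and $s-1$ has finite variance or is symmetric. The rate of explosion on $\Z^d$ is studied in \cite{BP}, under finite variance. These works leave open asymmetric critical laws of infinite variance, already on $\Z^3$. They give no criterion when the mean is undefined.

In this article we close both gaps on $\Z^d$, and the first one on all vertex-transitive graphs. At mean one, no further hypothesis is needed on a transitive graph (Theorem~\ref{thm:trans}). One might expect the same on every graph of bounded degree. We prove this for a large class of laws, including all stable domains of attraction of index $\alpha>1$ (Theorem~\ref{thm:bdd}), but it is false in general (Theorem~\ref{thm:tree}). When the mean is undefined, stabilization on $\Z^d$ is decided by an integral test which depends on $d$ (Theorem~\ref{thm:lattice}). For $d=1$ it is Erickson's test \cite{Eri} for a random walk to drift to $-\infty$. For $d\ge2$ the sandpile can explode even though that random walk drifts to $-\infty$. Finally, we remove symmetry and normal attraction from the scaling limit of \cite{CHR} and prove tightness (Theorem~\ref{thm:torus}).

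\medskip
\noindent\emph{Outline of the article.} Section~\ref{sec:main} contains the definitions and results. Section~\ref{sec:stab} proves the results on general graphs, Section~\ref{sec:lattice} the integral test, and Section~\ref{sec:torus} the scaling limit. Two auxiliary lemmas are proved in the Appendix.

\section{Basic setup and main results}\label{sec:main}
\subsection{Notation}
Except in the results on the torus, $G=(V,E)$ is infinite, connected and locally finite, and $o\in V$ is fixed. Put $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and $Y=s-1$. By \cite[Proposition 2.5, Corollary 2.8]{LMPU}, $s$ stabilizes if and only if there is $f:V\to[0,\infty)$ with
\begin{equation}\label{eq:lap}
Y+\Delta f\le0 .
\end{equation}
The \emph{odometer} $u$ is the least such $f$, and $u\equiv\infty$ if there is none. Since constants can be added, it suffices to find a solution of \eqref{eq:lap} that is bounded below.

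We write $a^\pm$ for the positive and negative parts of $a$. On $\Z^d$, $|\cdot|$ is the supremum norm, $\|\cdot\|$ is the Euclidean norm, and $B(y,r)=\{x:|x-y|\le r\}$. Positive constants $c,C$ may change from line to line.

\subsection{Assumptions on the configuration}
On infinite graphs the masses $(s(x))_{x\in V}$ are always i.i.d. We write $s$ and $Y$ also for a single copy, and $S_n$ for a sum of $n$ independent copies of $Y$.

\begin{definition}
The law of $Y$ satisfies the \emph{positivity condition} if
\begin{equation}\label{eq:P}
\inf_{n\ge1}\prob(S_n\ge0)>0 .
\end{equation}
\end{definition}
It is equivalent to ask that the lower limit be positive. Conditions of this kind go back to Kesten and Maller \cite{KM}.

\subsection{Stability on infinite graphs}
A random rooted graph $(G,o)$ is \emph{stationary} \cite{BC} if its law is unchanged when the root makes one step of simple random walk. Every vertex-transitive graph is an example.

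\begin{theorem}\label{thm:trans}
Let $G$ be an infinite vertex-transitive graph, or more generally an infinite stationary random graph independent of the masses. If $\E s=1$ and $s$ is not constant, then $\prob(s\text{ stabilizes})=0$.
\end{theorem}

Combine this with \cite[Lemmas 4.1, 4.2]{LMPU} and \cite[Lemma 1]{CHR}. On a vertex-transitive graph, whenever $\E s\in[-\infty,\infty]$ is defined, \emph{the sandpile stabilizes if and only if $\E s<1$ or $s\equiv1$}.

\begin{theorem}\label{thm:bdd}
Let $G$ have bounded degree. If $Y$ is not a.s.\ zero and satisfies \eqref{eq:P}, then $\prob(s\text{ stabilizes})=0$.
\end{theorem}

\begin{corollary}\label{cor}
On a graph of bounded degree, non-constant masses explode a.s.\ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\E s\in(1,\infty]$, or $Y$ is symmetric;
\item $\E s=1$ and $s$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$, of any skewness;
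\item $\E s=1$ and $\E[(s^+)^2]<\infty$.
\end{enumerate}
\end{corollary}

Case (a) and the finite-variance case are the theorem of \cite{BPS}. The next result shows that the exponent $2$ in (c) cannot be lowered, and that (b) fails for $\alpha=1$.

\begin{theorem}\label{thm:tree}
There is an infinite subtree of $\Z^2$, of maximal degree $3$, on which the sandpile stabilizes a.s.\ for
\begin{enumerate}[label=(\alph*)]
\item some non-constant law with $s\ge0$, $\E s=1$ and $\E[s^p]<\infty$ for every $p\in(0,2)$;
\item every law with $s\ge0$, $\E s=1$ and $\prob(s>t)\sim c/(t\log^2t)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{The integral test on $\Z^d$}
It remains to treat laws with $\E Y^-=\infty$. Put
\[
m(h)=\E\min(Y^-,h).
\]
The ratio $m(h)/h$ is continuous, strictly decreasing for large $h$, and tends to $0$. We now define a function $\M(r)$, which measures how much mass a box of radius $r$ can absorb.

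If $d=1$, let $\M(r)$, for large $r$, be the solution $h$ of $m(h)/h=1/r$.

If $d\ge2$, put $\gamma(r)=\log r$ for $d=2$ and $\gamma(r)=1$ for $d\ge3$. Fix a large $r_0\ge3$. For $r\ge r_0$ define $h(r)$ and $t(r)$ by
\begin{equation}\label{eq:ht}
\frac{m(h(r))}{h(r)}=\frac{\gamma(r)}{r^2},\qquad t(r)=r^2m(h(r))=\gamma(r)h(r),
\end{equation}
and let $t(r)=(r/r_0)^2t(r_0)$ for $r\le r_0$. With $\ell$ the inverse function of $t$, set
\[
D(\tau)=\int_0^\tau\ell(v)\,\frac{dv}{v},\qquad T=D^{-1},\qquad \M(r)=r^{d-2}\,T(r).
\]
For $d\ge3$ and large $\tau$ we simply have $D(\tau)=\int_1^\tau(v\,m(v))^{-1/2}dv+\text{const}$.

\begin{theorem}\label{thm:lattice}
Let $G=\Z^d$, $d\ge1$, and $\E Y^-=\infty$. The sandpile stabilizes a.s.\ if
\begin{equation}\label{eq:test}
\sum_n n^{d-1}\,\prob\big(Y>\M(n)\big)<\infty,
\end{equation}
and explodes a.s.\ otherwise.
\end{theorem}

No regularity of either tail is assumed. Theorems~\ref{thm:trans} and~\ref{thm:lattice} thus complete the classification of all i.i.d.\ laws on $\Z^d$; see Table~\ref{table}.

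\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
&$\E Y^+<\infty$&$\E Y^+=\infty$\\ \hline
$\E Y^-<\infty$&if and only if $\E Y<0$ or $Y\equiv0$&never\\ \hline
$\E Y^-=\infty$&always&if and only if \eqref{eq:test} holds\\ \hline
\end{tabular}
\smallskip
\caption{When an i.i.d.\ sandpile on $\Z^d$ stabilizes.}\label{table}
\end{table}

\begin{remark}
If $\prob(Y<-t)\asymp t^{-\beta}$ with $0<\beta<1$, then \eqref{eq:test} is the finiteness of
\[
\E\big[(Y^+)^\beta\big]\ \ (d=1),\qquad
\E\big[(Y^+)^\beta\log^{1-\beta}(2+Y^+)\big]\ \ (d=2),\qquad
\E\Big[(Y^+)^{\frac{\beta d}{2+\beta(d-2)}}\Big]\ \ (d\ge3).
\]
The last exponent is larger than $\beta$. So the sandpile may explode although the negative tail is the heavier one by a power.
\end{remark}

\begin{remark}
We do not claim that \eqref{eq:P} is necessary for explosion on all graphs of bounded degree. We also have no analogue of Theorem~\ref{thm:lattice} on general transitive graphs.
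\end{remark}

\subsection{Scaling limit of the odometer on the torus}
Let $(\sigma(x))_{x\in\Z_n^d}$ be i.i.d.\ and put $s=1+\sigma-n^{-d}\sum_x\sigma(x)$. The odometer $u_n$ solves $\Delta u_n=1-s$ \cite[Lemma 7.1]{LMPU}. Assume that $(\sigma_1+\dots+\sigma_N-c_N)/a_N$ converges to a non-degenerate stable law with characteristic function $e^{\psi}$. The index $\alpha\in(0,2]$, the skewness and the norming constants are arbitrary.

Let $\Xi_n$ be the function on $\T^d=\R^d/\Z^d$ equal to $4\pi^2n^{d-2}u_n(x)/a_{n^d}$ on the cube of side $1/n$ centred at $x/n$. We view it modulo constants, in the space $H^\kappa$ with squared norm $\sum_{k\ne0}\|k\|^{2\kappa}|\widehat f(k)|^2$.

\begin{theorem}\label{thm:torus}
For every $\kappa<\min(1/2,\,2-d/2)$, $\Xi_n$ converges in law in $H^\kappa$ to the field $\Xi$ such that, for smooth $f$ of mean zero,
\[
\E e^{i\langle\Xi,f\rangle}=\exp\int_{\T^d}\psi\Big(\sum_{k\ne0}\|k\|^{-2}\widehat f(k)e^{2\pi ik\cdot z}\Big)dz .
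\]
\end{theorem}
For $\psi(\theta)=-|\theta|^\alpha$ and $a_N=N^{1/\alpha}$, the finite-dimensional part of this statement is \cite[Theorem 5]{CHR}.

\section{Proofs on stabilization}\label{sec:stab}
\subsection{Preliminaries}
Let $(X_k)$ be simple random walk, with law $\mathbf P_x$ and expectation $\mathbf E_x$. For a finite $A\subset V$, let $\eta_A$ be its exit time and
\[
g_A(x,y)=\frac1{\deg y}\,\mathbf E_x\#\{k<\eta_A:X_k=y\},\qquad \G_Af(x)=\sum_yg_A(x,y)f(y).
\]
The kernel $g_A$ is symmetric, and for every $f$
\begin{equation}\label{eq:dynkin}
f(x)=\mathbf E_xf(X_{\eta_A})-\G_A(\Delta f)(x).
\end{equation}

For finite $F$, let $u_F$ be the least $f\ge0$ that vanishes off $F$ and satisfies \eqref{eq:lap} on $F$. By minimality, $Y+\Delta u_F=0$ on $\{u_F>0\}$, and $u_F\uparrow u$ as $F\uparrow V$. By \eqref{eq:dynkin}, $u_F\ge\G_AY$ for $A\subset F$, with equality for $A=\{u_F>0\}$. Hence, as in \cite{BPS},
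\begin{equation}\label{eq:sup}
u_F(x)=\max_{A\subset F}\G_AY(x),\qquad u(x)=\sup_{A\text{ finite}}\G_AY(x).
\end{equation}

We also use the zero--one law for stabilization, which appears in \cite{BPS} and can be seen as follows. For any $x,y$ there is a bounded function with Laplacian $\delta_x-\delta_y$, namely a limit of unit-current voltages on finite connected subgraphs. So exchanging two masses does not affect stabilization, and the Hewitt--Savage law applies. To prove explosion it is therefore enough to show that $\prob(u(o)=\infty)>0$.

\subsection{Proof of Theorem~\ref{thm:trans}}
For recurrent graphs, \cite[Lemma 4.4]{LMPU} resamples one site. We lower the masses on a large set instead.

\begin{lemma}\label{lem:ones}
Suppose that $\sup_A\G_A1(o)=\infty$ and that $s$ is not constant. Then it is impossible that almost surely $u$ is finite and $Y+\Delta u\equiv0$.
\end{lemma}
\begin{proof}
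Suppose the contrary. Choose $a<b$ with $\prob(s\le a)>0$ and $q:=\prob(s\ge b)>0$, and fix a finite $A\ni o$. Obtain $s'$ from $s$ by replacing each value $s(x)\ge b$, $x\in A$, by an independent mass conditioned to be at most $a$.

The law of $s'$ is absolutely continuous with respect to that of $s$. So its odometer $u'$ is a.s.\ finite and satisfies $\Delta u'=1-s'$. As $s'\le s$, we have $0\le u'\le u$. Applying \eqref{eq:dynkin} to $u-u'$ gives
\[
u(o)\ge\G_A(s-s')(o)\ge(b-a)\sum_xg_A(o,x)\one_{\{s(x)\ge b\}}.
\]
The last sum lies in $[0,\G_A1(o)]$ and has mean $q\,\G_A1(o)$. It is therefore at least half its mean with probability at least $q/2$. Letting $A\uparrow V$ gives $\prob(u(o)=\infty)\ge q/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Suppose that stabilization has positive probability. The event $\{\prob(s\text{ stabilizes}\mid G)=1\}$ then has positive probability, and it does not depend on the root. Conditioning on it preserves stationarity, so we may assume that $s$ stabilizes a.s.

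We use conservation of density, as in \cite[Proposition 3.1]{LMPU} and \cite[Section 2]{BPS}. Topple in parallel. Let $s_k$ be the configuration after $k$ steps and $e_k=(s_k-1)^+/\deg$, so that $s_{k+1}=s_k+\Delta e_k$ and $s_k\to s_\infty=s+\Delta u$. We have $e_{k+1}(x)\le\mathbf E_xe_k(X_1)$, and hence $e_k(o)\le\mathbf E_oe_0(X_k)$. By stationarity the variables $e_0(X_k)$ are identically distributed and integrable. Since also $s_k\ge\min(s,1)$, the variables $s_k(o)/\deg o$ are uniformly integrable.

Stationarity further gives $\E[\Delta e_k(o)/\deg o]=0$. Therefore
\[
\E\big[(s_\infty(o)-1)/\deg o\big]=\E\big[Y(o)/\deg o\big]=0 .
\]
As $s_\infty\le1$, we get $s_\infty(o)=1$ a.s., and then $s_\infty\equiv1$ by stationarity.

Finally, $\sup_A\G_A1(o)=\mathbf E_o\sum_k1/\deg X_k$ is a.s.\ infinite, because the terms form a positive stationary sequence. This contradicts Lemma~\ref{lem:ones}, applied conditionally on $G$.
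\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdd}}
We choose the set $A$ in \eqref{eq:sup} by looking only at a bounded part of the masses. A reduction to the finite-variance case is also how \cite{BPS} treat symmetric laws. The following lemma replaces symmetry.

\begin{lemma}\label{lem:weights}
Let $Y$ take both signs with positive probability, and let $Y_i$ be independent copies. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item condition \eqref{eq:P} holds;
\item there is $K>1$ such that $\E\min(e^{\theta Y},K)\ge1$ for all $\theta>0$;
\item there is $c>0$ such that $\prob(\sum_{i\le n}w_iY_i\ge0)\ge c$ for all $n$ and all $w_1,\dots,w_n\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (iii) implies (i).

(i)$\Rightarrow$(ii). Suppose that $\E\min(e^{\theta Y},K)<1$ for some $\theta$. Put $p=\prob(e^{\theta Y}>K)$ and $a=\E[e^{\theta Y};e^{\theta Y}\le K]$, so that $a<1-Kp$. By Markov's inequality, $\prob(S_n\ge0)\le np+a^n$. If $p=0$, this contradicts (i). If $p>0$, the choice $n=\lceil1/(p\sqrt K)\rceil$ gives $\prob(S_n\ge0)\le2K^{-1/2}+e^{-\sqrt K}$. This contradicts (i) when $K$ is large.

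(ii)$\Rightarrow$(iii). We may assume that all $w_i>0$. Put
\[
\chi_i=\min(e^{\theta w_iY_i},K),\qquad Z_i=\chi_i/\E\chi_i\in[0,K],\qquad v_i=\Var Z_i .
\]
Each $v_i$ is continuous in $\theta$ and vanishes at $\theta=0$. As $\theta\to\infty$ it tends to a limit $2v>0$ that depends only on $K$ and the law of $Y$. Choose $\theta>0$ with $\sum_iv_i=v$, and let $Z=\prod_iZ_i$. Then
\[
\E Z=1,\qquad\Var Z=\prod_i(1+v_i)-1\ge v,\qquad\E Z^3\le\prod_i\big(1+(K+2)v_i\big)\le e^{(K+2)v}.
\]
By H\"older's inequality, $\E(Z-1)^+=\frac12\E|Z-1|$ is bounded below in terms of $K$ and $v$, and hence so is $\prob(Z>1)$. By (ii), $Z\le\exp(\theta\sum_iw_iY_i)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Condition \eqref{eq:P} excludes $Y\le0$. Bounded degree gives $\sup_A\G_A1(o)=\infty$. So if $Y\ge0$, explosion follows from \eqref{eq:sup} and the last lines of the proof of Lemma~\ref{lem:ones}. Assume now that $Y$ takes both signs, and let $\nu$ be its law.

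Mix $\nu(\cdot\mid[-L,0))$ and $\nu(\cdot\mid(0,L])$, for a large $L$, to obtain a bounded non-degenerate law $\nu_1$ of mean zero. For small $\eps>0$ we have $\nu=\eps\nu_1+(1-\eps)\nu_2$, where $\nu_2$ is a probability law charging both signs.

Take $K$ as in Lemma~\ref{lem:weights}(ii), and put $\chi(y)=\min(e^{\theta y},K)$. Uniformly in $\theta>0$,
\[
\int\chi^2d\nu\ge1+\Var\chi(Y)\ge1+c\min(\theta^2,1),\qquad\int\chi^2d\nu_1\le1+C\min(\theta^2,1).
\]
Since $\chi^2(y)=\min(e^{2\theta y},K^2)$, for $\eps\le c/C$ the law $\nu_2$ satisfies (ii) with constant $K^2$. Hence it satisfies (iii), with some constant $c_2>0$.

Write $Y=b\xi_1+(1-b)\xi_2$, where $b,\xi_1,\xi_2$ are independent i.i.d.\ fields with marginals Bernoulli$(\eps)$, $\nu_1$ and $\nu_2$. The field $b\xi_1$ is bounded, centred and non-degenerate, so it explodes by Lemma~\ref{lem:bounded} of the Appendix. Given $M$, we can therefore choose a finite set $A$, as a measurable function of $b\xi_1$, with $\G_A(b\xi_1)(o)\ge M$.

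Conditionally on $(b,\xi_1)$, the variable $\G_A((1-b)\xi_2)(o)$ is a sum as in (iii). It is non-negative with probability at least $c_2$. By \eqref{eq:sup}, $\prob(u(o)\ge M)\ge c_2$ for every $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (a), \eqref{eq:P} is clear. In case (b), a rescaling of $S_n$ converges to a non-degenerate stable law of mean zero, which gives \eqref{eq:P}.

In case (c) we check Lemma~\ref{lem:weights}(ii). For all real $y$,
\[
\min(e^y,e)\ge1+y+\tfrac13y^2\one_{\{-1\le y\le0\}}-y^2\one_{\{y>1\}}.
\]
Hence $\E\min(e^{\theta Y},e)\ge1$ for all $\theta$ up to some $\theta_0>0$. By Jensen's inequality, $\E\min(e^{\theta Y},e^{\theta/\theta_0})\ge1$ for $\theta\ge\theta_0$, which covers any bounded range of $\theta$. For large $\theta$ and $K$, use $\E\min(e^{\theta Y},K)\ge\prob(Y>a)\min(e^{\theta a},K)$ with a small $a>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}
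Let $n_k=4^{k^2}$. The tree consists of a \emph{spine}, the non-negative horizontal axis, with finite combs attached. Cut the spine into consecutive segments, the first with $2n_1$ vertices and the $k$-th with $n_k$ vertices for $k\ge2$. To the last vertex $z_k$ of the $k$-th segment attach a comb with $n_{k+1}-2n_k$ vertices. It consists of a column above $z_k$ and of rows running to the right from that column, and it fills a square of side $\sqrt{n_{k+1}}$ row by row. The combs are disjoint, all degrees are at most $3$, and the $k$-th comb lies within graph distance $2\sqrt{n_{k+1}}$ of $z_k$.

List the vertices in the order: first segment, first comb, second segment, and so on. Here $S_N$ denotes the sum of $Y$ over the first $N$ vertices. Deleting the spine edge $(j,j+1)$ cuts off the first $N_j$ vertices. Over the edges entering the vertices of the $k$-th segment, $k\ge2$, the number $N_j$ runs through $n_k,\dots,2n_k-1$.

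Define $f$ on the spine by $f(0)=0$ and $f(j+1)-f(j)=-S_{N_j}$. For a vertex $y$ of a comb, with parent $x$, let $f(y)-f(x)$ be the sum of $Y$ over $y$ and its descendants. Then $Y+\Delta f=0$, so it suffices to show that $f$ is bounded below.

Suppose that for all large $k$
\begin{equation}\label{eq:bk}
\max_{n_k\le N\le2n_k}S_N\le-b_k,\qquad\text{where }\ b_k\ge3\cdot8^{2k+1}\sqrt{n_k}.
\end{equation}
Then $f$ is eventually increasing along the spine, and $f(z_k)\ge n_kb_k-C\ge3n_{k+1}^{3/2}-C$. Since $Y\ge-1$, on the $k$-th comb we have $f\ge f(z_k)-2n_{k+1}^{3/2}$. So $f$ is bounded below.

To verify \eqref{eq:bk}, choose levels $L_k$ and put
\[
\delta_k=\E[s;s\ge L_k],\qquad v_k=\E[s^2;s<L_k],\qquad b_k=n_k\delta_k/2 .
\]
By truncation at $L_k$ and Kolmogorov's inequality,
\begin{equation}\label{eq:kolm}
\prob\Big(\max_{n_k\le N\le2n_k}S_N>-b_k\Big)\le2n_k\prob(s\ge L_k)+\frac{8v_k}{n_k\delta_k^2}.
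\end{equation}

(a) Let $\xi$ equal $M_k=(k!)^2\sqrt{n_k}$ with probability $1/(k^2n_k)$ for $k\ge1$, and $0$ otherwise. All its moments of order $p<2$ are finite. Take $s=\xi/\E\xi$ and $L_k=M_k/\E\xi$. Then
\[
n_k\prob(s\ge L_k)\le\frac C{k^2},\qquad\delta_k\ge\frac{c\,(k!)^2}{k^2\sqrt{n_k}},\qquad v_k\le\frac{C\,((k-1)!)^4}{k^2}.
\]

(b) Take $L_k=n_k/k^2$. Then $\log L_k\asymp k^2$, so $n_k\prob(s\ge L_k)\asymp k^{-2}$, $\delta_k\asymp k^{-2}$ and $v_k\asymp n_kk^{-6}$.

In both cases $b_k$ is eventually as large as \eqref{eq:bk} requires, and the right side of \eqref{eq:kolm} is $O(k^{-2})$. The Borel--Cantelli lemma completes the proof.\qed

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}
\subsection{Preliminaries and overview}
For $d\ge2$ the ratio $t(r)/r^2$ is non-decreasing. Hence $\ell(\tau)/\sqrt\tau$ and $D(\tau)/\sqrt\tau$ are non-increasing, and for $\lambda\ge1$
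\begin{equation}\label{eq:scaling}
t(\lambda r)\ge\lambda^2t(r),\qquad D(\tau)\ge2\ell(\tau),\qquad\M(\lambda r)\ge\lambda^d\M(r).
\end{equation}
The last inequality also holds for $d=1$. Replacing $\M(n)$ by $\M(\Lambda n)$, for any $\Lambda>0$, does not affect the convergence of \eqref{eq:test}.

If $\E Y^+<\infty$, then \eqref{eq:test} holds by \eqref{eq:scaling}, and the sandpile stabilizes because $\E s=-\infty$ \cite[Lemma 1]{CHR}. We therefore assume $\E Y^+=\infty$.

For $d\ge2$ and $B=B(y,r)$, $r\ge3$, we use the following standard estimates (see \cite[Chapters 4 and 6]{LL}):
\begin{gather}
g_B(x,z)\le\begin{cases}C\log\frac{6r}{1+|x-z|},&d=2,\\ C(1+|x-z|)^{2-d},&d\ge3,\end{cases}\qquad\quad\G_B1\le Cr^2,\label{eq:gup}\\
g_B(x,z)\ge cr^{2-d}\quad\text{and}\quad g_B(z,z)\ge c\gamma(r)\qquad\text{for }x,z\in B(y,r/2).\label{eq:glow}
\end{gather}
For $Z\subset B$ and $B'=B(y,2r)$ they imply
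\begin{equation}\label{eq:hit}
\mathbf P_x(X\text{ hits }Z\text{ before leaving }B)\le\sum_{z\in Z}\frac{g_{B'}(x,z)}{g_{B'}(z,z)}\le\frac{C\,\G_{B'}\one_Z(x)}{\gamma(r)}.
\end{equation}

The idea is that the negative masses reduce an odometer of height $\tau$ by a constant factor over a distance of order $\ell(\tau)$. The odometer should then die out over a distance of order $D(\tau)$. Steps~\ref{st:screen}--\ref{st:glue} prove the upper bound, using Feynman--Kac estimates of the kind familiar for random traps \cite{Szn}. Steps~\ref{st:prop}--\ref{st:multi} prove the lower bound.

\subsection{The convergent case}
For $d=1$, \eqref{eq:test} says that $\E[Y/m(Y);Y>0]<\infty$. By Erickson's theorem \cite[Corollary 1]{Eri}, this condition and $\E|Y|=\infty$ imply $S_n/n\to-\infty$ a.s. The solution of $Y+\Delta f=0$ with $f(0)=f(1)=0$ then tends to $+\infty$ in both directions, so the sandpile stabilizes.

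Now let $d\ge2$, and put $W_r=\min(Y^-,h(r))$.

\begin{step}\label{st:screen}
There are integers $K,Q\ge5$ such that, for large $r$ and $B=B(0,Kr)$, with probability at least $1-r^{-2d-4}$
\begin{equation}\label{eq:screen}
\G_BW_r(0)\ge t(r)\qquad\text{and}\qquad\max\G_BW_r\le Q\,t(r).
\end{equation}
\end{step}
\begin{proof}
The variables $W_r(x)/h(r)$ are i.i.d.\ in $[0,1]$, with mean $\rho=\gamma(r)/r^2$. Their sum over $B(0,Kr/2)$ has mean at least $cK^dr^{d-2}\gamma(r)\ge cK^d\log r$. By Chernoff's bound, it is at least half its mean with probability at least $1-r^{-cK^d}$. In that case \eqref{eq:glow} gives $\G_BW_r(0)\ge cK^2t(r)$. Fix $K$ large.

Let $\theta=a\log r/\gamma(r)$, with $a>0$ a small constant. We claim that for $x\in B$
\[
\sum_z\big(e^{\theta g_B(x,z)}-1\big)\le C_K\,\theta r^2 .
\]
For $d=2$ this holds because $e^{\theta g_B(x,z)}\le6Kr/(1+|x-z|)$. For $d\ge3$, only $O(\log^dr)$ terms have $\theta g_B(x,z)>1$, and each is at most $\sqrt r$. The others sum to at most $2\theta\,\G_B1(x)$. This proves the claim.

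It follows that $\E\exp(\theta\,\G_BW_r(x)/h(r))\le\exp(C_K\rho\theta r^2)=r^{aC_K}$. Hence
\[
\prob\big(\G_BW_r(x)>Qt(r)\big)\le r^{-a(Q-C_K)}.
\]
Take $Q$ large and sum over $x\in B$.
\end{proof}

\begin{step}\label{st:decay}
There are constants $\eps,t_*>0$ such that a.s.\ the following holds for all large $R=2^k$ and all $|y|\le4R$. Suppose that $f\ge0$, that $f\le T(\eps R)$ on $B(y,R/4)$, and that $\Delta f\ge Y^-/10$ on $B(y,R/4)\cap\{f>0\}$. Then $f(y)\le t_*$.
\end{step}
\begin{proof}
Let $r$ be a large integer and $V_r=W_r/(2Qt(r))$. Let $\varphi$ solve $\Delta\varphi=V_r\varphi$ in $B(z,L)$, with $\varphi=1$ outside, and put $\Phi_r(z,L)=\varphi(z)$. Thus
\[
\Phi_r(z,L)=\mathbf E_z\prod_{k<\eta_{B(z,L)}}\Big(1+\frac{V_r(X_k)}{2d}\Big)^{-1}.
\]
Call $z$ \emph{$r$-screened} if the translate of \eqref{eq:screen} to $z$ holds. In that case, for $L=Kr$, the identity $\varphi=1-\G_{B(z,L)}(V_r\varphi)$ gives first $\varphi\ge1/2$ and then $\Phi_r(z,Kr)\le1-1/(4Q)$.

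We deduce two bounds, with some $c_1>0$:
\begin{align}
\Phi_r(z,L)&\le2e^{-c_1L/r}\quad\text{if all points of $B(z,L)$ are $r$-screened},\label{eq:quenched}\\
\E\,\Phi_r(z,L)&\le2e^{-c_1L/r}.\label{eq:annealed}
\end{align}
For $0\le j<\lfloor L/(3Kr)\rfloor$, start a piece of the path when it first reaches distance $3Krj$ from $z$. End the piece when the walk leaves the box of radius $Kr$ around that point. Keep only the factors belonging to these pieces. The strong Markov property gives \eqref{eq:quenched}. The pieces lie in disjoint annuli, so for a fixed path the average over the masses factorizes. Since $\E\,\Phi_r(0,Kr)\le1-1/(8Q)$ for large $r$, we get \eqref{eq:annealed}.

Fix $i_1$ so that these bounds hold for $r\ge2^{i_1}$, and put $t_*=t(2^{i_1})$. Let $\tau=T(\eps R)$, and let $I$ be the least index with $t(2^I)\ge\tau$. Put
\[
\tau_i=\min(t(2^i),\tau),\qquad n_i=\log(\tau_i/\tau_{i-1})\quad(i_1<i\le I).
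\]
By \eqref{eq:scaling}, $2^I\le2\ell(\tau)\le\eps R$. Since $\ell\ge2^{i-1}$ on $[\tau_{i-1},\tau_i]$, we also have $\sum_i2^in_i\le2D(\tau)=2\eps R$. With $C_0=(d+2)/c_1$, define
\[
L_i=\begin{cases}\lceil C_02^i(n_i+1)\rceil&\text{if }2^i\ge\sqrt R,\\ \lceil C_02^i(n_i+\log R)\rceil&\text{if }2^i<\sqrt R.\end{cases}
\]
For $\eps$ small and $R$ large, $\sum_i(L_i+1)\le R/4$.

With probability at least $1-C/R$,
\begin{equation}\label{eq:allscales}
\Phi_{2^i}(z,L_i)\le e^{-n_i}\qquad\text{whenever }i_1<i\le I\text{ and }B(z,L_i)\subset B(0,5R).
\end{equation}
Indeed, for $2^i\ge\sqrt R$, a point fails to be $2^i$-screened with probability at most $R^{-d-2}$, and we use \eqref{eq:quenched}. For $2^i<\sqrt R$, \eqref{eq:annealed} and Markov's inequality bound the failure probability for each $z$ by $2R^{-d-2}$. By the Borel--Cantelli lemma, \eqref{eq:allscales} holds a.s.\ for all large $R=2^k$.

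Suppose that $f\le\tau_i$ on a box $B(z,L_i+1)\subset B(y,R/4)$. At points of $B(z,L_i)$ where $f>0$ we have $\Delta f\ge Y^-/10\ge V_{2^i}f$. The inequality $\Delta f\ge V_{2^i}f$ is trivial where $f=0$. The maximum principle and \eqref{eq:allscales} give $f(z)\le\tau_ie^{-n_i}=\tau_{i-1}$. Applying this for $i=I,I-1,\dots,i_1+1$, on shrinking boxes around $y$, yields $f(y)\le t_*$.
\end{proof}

\begin{step}\label{st:glue}
If \eqref{eq:test} holds, the sandpile stabilizes a.s.
\end{step}
\begin{proof}
Feller's strong law \cite{Fel46} concerns i.i.d.\ variables $\xi_i\ge0$ of infinite mean. It states that $(\xi_1+\dots+\xi_n)/a_n\to0$ a.s.\ if $a_n/n$ is non-decreasing and $\sum_n\prob(\xi_1\ge a_n)<\infty$. With $a_n=\M(\eps n^{1/d}/5)$ it gives
\begin{equation}\label{eq:feller}
\sum_{|x|\le2R}Y^+(x)=o\big(R^{d-2}T(\eps R)\big)\qquad\text{a.s.}
\end{equation}

For $R=2^k$ let $A_k=\{R\le|x|<2R\}$ and $F_k=\{R/4\le|x|\le4R\}$. Let $f_k$ be the finite-volume odometer $u_{F_k}$ for the field $Y^+\one_{A_k}-Y^-/10$ in place of $Y$. By \eqref{eq:sup}, $f_k\le\G_{B(0,4R)}(Y^+\one_{A_k})$. By \eqref{eq:gup} and \eqref{eq:feller}, for large $k$ we have $f_k\le T(\eps R)$ at all points at distance at least $R/2$ from $A_k$. Step~\ref{st:decay} then gives $f_k(y)\le t_*$ whenever $|y|=R/4$ or $|y|=4R$.

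So there is a random $k_0$ such that, for $k\ge k_0$,
\[
Y^+\one_{A_k}+\Delta f_k\le\tfrac1{10}Y^-\one_{F_k}+2d\,t_*\one_{\partial F_k}\qquad\text{on }\Z^d,
\]
where $\partial F_k$ is the outer boundary. A site lies in at most five of the $F_k$ and at most two of the $\partial F_k$. Thus $f=\sum_{k\ge k_0}f_k$ is finite and
\[
Y+\Delta f\le Y^+\one_{\{|x|<2^{k_0}\}}+4d\,t_*-\tfrac12Y^-\le N-\tfrac12Y^-
\]
for some random integer $N$.

For each fixed integer $N$, the i.i.d.\ field $N-Y^-/2$ has mean $-\infty$. By \cite[Lemma 1]{CHR}, there is a.s.\ an $f'\ge0$ with $N-Y^-/2+\Delta f'\le0$. This holds for all $N$ simultaneously, and $f+f'$ solves \eqref{eq:lap}.
\end{proof}

\subsection{The divergent case}
Assume that \eqref{eq:test} fails. By the Borel--Cantelli lemma, a.s.\ for every $\Lambda$ there are infinitely many $x$ with
\begin{equation}\label{eq:source}
Y(x)>\M(\Lambda|x|).
\end{equation}
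We condition on the field $Y^+$, and write $\prob'$, $\E'$ for the conditional law and expectation. Under $\prob'$ the variables $Y^-(z)$ are independent, and
\[
\E'\min(Y^-(z),h)\le m(h)/p_0,\qquad p_0:=\prob(Y\le0).
\]

Let first $d=1$. Take $x$ as in \eqref{eq:source}, and put $R=|x|$, $h=\M(\Lambda R)$ and $B=B(0,2R)$. With $\prob'$-probability at least $1/2$,
\[
\sum_B\min(Y^-,h)\le10Rm(h)/p_0=10h/(p_0\Lambda).
\]
For large $\Lambda$ this is less than $h$, so the same bound holds for $\sum_BY^-$. Since $g_B(0,x)\ge R/2$ and $g_B(0,\cdot)\le2R$, \eqref{eq:sup} gives $u(0)\ge Rh/4$ when $\Lambda$ is large. Letting $|x|\to\infty$ proves explosion.

Now let $d\ge2$. We say that $u$ is \emph{$\tau$-high} on a box if $u\ge\tau$ on at least half of its points. This is automatic if $u\equiv\infty$. Let $\delta>0$ and $K\ge1$ be new constants. For integers $r\ge r_0$, call $(y,r)$ \emph{good} if
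\[
\sum_{z\in B(y,8r)}\min\big(Y^-(z),h(Kr)\big)\le\delta\,r^{d-2}\gamma(r)h(Kr).
\]
By \eqref{eq:ht}, the conditional mean of the left side is at most $C(1+\log K)/(\delta p_0K^2)$ times the right side. For $K$ large in terms of $\delta$ and $p_0$, Chernoff's bound gives
\begin{equation}\label{eq:bad}
\prob'\big((y,r)\text{ is not good}\big)\le e^{-\delta r^{d-2}\gamma(r)}\le r^{-\delta}.
\end{equation}

\begin{step}\label{st:prop}
There is $c_0=c_0(d)\in(0,1)$ such that the following holds for every $\lambda\ge2$, if $\delta$ is small in terms of $d$ and $\lambda$. Suppose that $(y,r)$ is good, $\tau\ge t(Kr)$, and $u$ is $\tau$-high on $B(y,r)$. Then $u$ is $c_0\tau$-high on every box $B(y',r')\subset B(y,3r)$ with $r'\ge r/\lambda$.
\end{step}
\begin{proof}
We may assume that $u$ is finite, so that $\Delta u\le Y^-$. Put $B=B(y,8r)$, $B'=B(y,16r)$, $h=h(Kr)$, and
\[
W=\min(Y^-,h)\one_B,\qquad Z=B\cap\{Y^->h\},\qquad S=B(y,r)\cap\{u\ge\tau\}.
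\]
From $z\in B(y,3r)$, the walk hits $S$ before leaving $B$ with probability at least $\G_B\one_S(z)/\max\G_B1$. By \eqref{eq:gup} and \eqref{eq:glow}, this is at least a constant, which we call $2c_0$.

Apply \eqref{eq:dynkin} on $B\setminus(S\cup Z)$, where $Y^-=W$. Using \eqref{eq:hit}, $\one_Z\le W/h$ and $\tau\ge\gamma(r)h$, we obtain
\[
u(z)\ge\tau\Big(2c_0-\frac{C\,\G_{B'}\one_Z(z)}{\gamma(r)}\Big)-\G_BW(z)\ge\tau\Big(2c_0-\frac{C\,\G_{B'}W(z)}{\gamma(r)h}\Big).
\]
Since $(y,r)$ is good, $\sum_z\G_{B'}W(z)\le Cr^2\sum W\le C\delta r^d\gamma(r)h$. Hence $u<c_0\tau$ at no more than $C\delta r^d$ points of $B(y,3r)$. For small $\delta$ this is less than half of $|B(y',r')|$.
\end{proof}

\begin{step}\label{st:start}
There is $c=c(d)>0$ such that the following holds for $K$ large and all integers $r\ge r_0$. If $Y(x)>0$, then with $\prob'$-probability at least $3/4$, $u$ is $\big(c\,r^{2-d}Y(x)-t(Kr)\big)$-high on $B(x,r)$.
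\end{step}
\begin{proof}
Let $B=B(x,2r)$, define $h$, $W$, $Z$ as above for this $B$, and put $A=B\setminus Z$. By \eqref{eq:sup},
\[
u(z)\ge g_A(x,z)Y(x)-\G_BW(z).
\]
The strong Markov property gives $\sum_z(g_B-g_A)(x,z)\le Cr^2\,\mathbf P_x(X\text{ hits }Z\text{ before leaving }B)$. By \eqref{eq:hit} and \eqref{eq:ht},
\[
\E'\sum_z(g_B-g_A)(x,z)\le\frac{C(1+\log K)}{p_0K^2}\,r^2,\qquad\E'\sum_z\G_BW(z)\le\frac{C}{p_0K^2}\,r^d\,t(Kr).
\]
With probability at least $3/4$, both sums are at most eight times these bounds. By \eqref{eq:glow}, $g_B(x,\cdot)\ge2cr^{2-d}$ on $B(x,r)$ for some $c=c(d)$. So for large $K$, each of the inequalities $g_A(x,z)\ge cr^{2-d}$ and $\G_BW(z)\le t(Kr)$ holds on at least three quarters of $B(x,r)$.
\end{proof}

\begin{step}\label{st:multi}
If \eqref{eq:test} fails, the sandpile explodes a.s.
\end{step}
\begin{proof}
Let $C_1$ and $a$ be the constants of Lemma~\ref{lem:perc} in the Appendix. Choose $\theta>0$ small and an integer $\lambda\ge2$ large so that
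\begin{equation}\label{eq:budget}
c_0^{\,C_1(\theta n+3)}\ge e^{-n}\qquad\text{for all }n\ge2\log\lambda .
\end{equation}
Then choose $\delta$ as in Step~\ref{st:prop}, and $K$ as in \eqref{eq:bad} and Step~\ref{st:start}. Put $r_i=\lambda^i$ and $\Lambda_1=2K\lambda/\theta$. Fix a large $i_0$, and take $x$ as in \eqref{eq:source}, with $R=|x|$ large in terms of $i_0$. The constant $\Lambda\ge\Lambda_1$ is chosen below.

Let $\tau=T(\Lambda_1R)$, and let $I$ be the largest index with $t(Kr_I)\le\tau$. Put $b_i=t(Kr_i)$ for $i\le I$, and $b_{I+1}=\lambda^2\tau$. By \eqref{eq:scaling}, $n_i:=\log(b_{i+1}/b_i)\ge2\log\lambda$ for $i_0\le i\le I$. Since $\ell\le K\lambda r_i$ on $[b_i,\min(b_{i+1},\tau)]$,
\[
\sum_{i=i_0}^I\theta n_ir_i\ge\frac{\theta}{K\lambda}\big(D(\tau)-D(b_{i_0})\big)\ge R .
\]
We can therefore choose lattice points $x=y_{I+1},y_I,\dots,y_{i_0}=0$ with $|y_{i+1}-y_i|\le\theta n_ir_i+1$. They depend only on $Y^+$.

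By \eqref{eq:scaling}, $r_I\le\ell(\tau)\le\Lambda_1R$, and so $Y(x)\ge(\Lambda/\Lambda_1)^dr_I^{d-2}\tau$. For $\Lambda$ large, Step~\ref{st:start} shows that $u$ is $b_{I+1}$-high on $B(x,r_I)$ with probability at least $3/4$.

For $i_0\le i\le I$, consider the grid $y_{i+1}+r_i\Z^d$, and call its site $v$ good if $(v,r_i)$ is good. Let $w_i$ be a grid site nearest to $y_i$. By \eqref{eq:bad} and Lemma~\ref{lem:perc}, with probability at least $1-Cr_i^{-a\delta}$ there is a grid path of at most $C_1(\theta n_i+3)$ good sites from $y_{i+1}$ to $w_i$.

Suppose that this path exists and that $u$ is $b_{i+1}$-high on $B(y_{i+1},r_i)$. Apply Step~\ref{st:prop} at each site of the path in turn. Each application passes to the box of radius $r_i$ around the next site, except the last, which passes to $B(y_i,r_{i-1})$. By \eqref{eq:budget} the level never falls below $b_{i+1}e^{-n_i}=t(Kr_i)$, so every application is legitimate. We conclude that $u$ is $b_i$-high on $B(y_i,r_{i-1})$.

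For $i_0$ large, $\sum_{i\ge i_0}Cr_i^{-a\delta}\le1/4$. So $u$ is $b_{i_0}$-high on $B(0,r_{i_0-1})$ with $\prob'$-probability at least $1/2$. This box and this level are deterministic. Averaging over $Y^+$ and using translation invariance gives $\prob(u(0)\ge b_{i_0})\ge1/4$. Let $i_0\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:torus}}\label{sec:torus}
Put $N=n^d$, $\lambda_n(k)=4\sum_j\sin^2(\pi k_j/n)$ and $\sinc v=(\sin v)/v$. For $k\notin n\Z^d$, the equation $\Delta u_n=1-s$ gives
\[
\widehat\Xi_n(k)=\frac{4\pi^2\zeta_n(k)}{n^2\lambda_n(k)}\prod_j\sinc\frac{\pi k_j}n,\qquad\zeta_n(k):=\frac1{a_N}\sum_x\sigma(x)e^{-2\pi ik\cdot x/n}.
\]
The coefficients at non-zero $k\in n\Z^d$ vanish. For fixed $k$, the factor multiplying $\zeta_n(k)$ tends to $\|k\|^{-2}$. Adding a constant to $\sigma$ does not change $\zeta_n(k)$.

A real linear form in finitely many $\zeta_n(k)$ thus equals $a_N^{-1}\sum_xp(x/n)(\sigma(x)-c_N/N)$, where $p$ is a real trigonometric polynomial of mean zero. Let $\chi_N$ be the characteristic function of $(\sigma-c_N/N)/a_N$. Then $N\log\chi_N\to\psi$ locally uniformly, so $\prod_x\chi_N(p(x/n))\to\exp\int_{\T^d}\psi(p)$. This identifies the limit on trigonometric polynomials. Once tightness is known, the formula extends to smooth $f$ by continuity.

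For tightness we use two standard properties of domains of attraction \cite[Chapter XVII]{Fel}. First, $\limsup_NN\prob(|\sigma|>La_N)\to0$ as $L\to\infty$. Second, $Na_N^{-2}\Var(\sigma\one_{\{|\sigma|\le La_N\}})\le C_L$. By the first, we may replace $\sigma$ by $\sigma\one_{\{|\sigma|\le La_N\}}$. The second then gives $\E|\zeta_n(k)|^2\le C_L$ for $k\notin n\Z^d$.

For $0<|k^0|\le n/2$ we have $n^2\lambda_n(k^0)\ge16\|k^0\|^2$. Moreover, for $\kappa<1/2$,
\[
\sum_{k\equiv k^0\ (\mathrm{mod}\ n)}\|k\|^{2\kappa}\prod_j\sinc^2\frac{\pi k_j}n\le C\|k^0\|^{2\kappa}.
\]
For $\kappa\le0$ this holds because $\|k\|\ge\|k^0\|$ and the factors $\sinc^2$ sum to $1$ in each coordinate. For $0<\kappa<1/2$, use in addition $\|k\|^{2\kappa}\le\sum_j|k_j|^{2\kappa}$ and $|\sinc(\pi k_j/n)|\le|k^0_j|/|k_j|$ for $k_j\neq0$.

After truncation, therefore, $\E\|\Xi_n\|_{H^\kappa}^2\le C_L\sum_{k\ne0}\|k\|^{2\kappa-4}$, which is finite for $\kappa<2-d/2$. Apply this with a slightly larger $\kappa$ and use the compactness of the Sobolev embedding.\qed

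\appendix
\section{Auxiliary results}
\subsection{Bounded masses}
The following is a special case of \cite[Theorem 1.2]{BPS}. We include a short proof, whose division into two cases and use of the Efron--Stein inequality come from that paper.

\begin{lemma}\label{lem:bounded}
If $G$ has bounded degree and $Y$ is bounded, centred and not a.s.\ zero, then $u\equiv\infty$ a.s.
\end{lemma}
\begin{proof}
Let $v_A=\sum_xg_A(o,x)^2$. The variable $\G_AY(o)$ is centred, has variance of order $v_A$, and has fourth moment $O(v_A^2)$. So it exceeds $c\sqrt{v_A}$ with probability at least $c$. If $\sup_Av_A=\infty$, we are done by \eqref{eq:sup} and the zero--one law.

Otherwise, \eqref{eq:sup} and the Efron--Stein inequality give $\Var u_F(o)\le4\|Y\|_\infty^2\sup_Av_A$ for all $F$. It then suffices to show that $\E u(o)=\infty$. Suppose not. By \eqref{eq:lap}, $U(x)=\E u(x)$ is finite everywhere. Let $\mu=\inf U$, and choose $a>0$ with $q=\prob(Y\le-a)>0$.

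Take $x$ with $U(x)\le\mu+1$. Let $B$ be the graph ball of radius $r$ around $x$, and put $H=\mathbf E_xu(X_{\eta_B})$. By \eqref{eq:dynkin},
\[
J:=u(x)-H-\G_BY(x)\ge0,\qquad\E J=U(x)-\E H\le U(x)-\mu .
\]
In particular $\E H\le\mu+1$. The events $\{H\le2\mu+2\}$ and $\{Y\le-a\text{ on }B\}$ are decreasing. By Harris' inequality they occur together with probability at least $q^{|B|}/2$. On their intersection,
\[
J\ge ar/\max\deg-2\mu-2\ge1
\]
for a large $r$ that does not depend on $x$. Thus $U(x)\ge\mu+q^{|B|}/2$. Since $|B|$ is bounded uniformly in $x$, this contradicts the definition of $\mu$.
\end{proof}

\subsection{Short paths of good sites}
The next lemma is a standard argument, in the manner of Antal and Pisztora \cite{AP}.

\begin{lemma}\label{lem:perc}
Let $d\ge2$. Suppose that each site of $\Z^d$ is bad with probability at most $p$, and that sites at pairwise distance greater than $16$ are independent. There are $a,C,C_1>0$, depending only on $d$, such that any given $v,w$ are joined, with probability at least $1-Cp^a$, by a nearest-neighbour path of at most $C_1(|v-w|+1)$ good sites.
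\end{lemma}
\begin{proof}
We may assume that $p$ is small. Call two sites $*$-adjacent if they are at distance $1$ in the supremum norm. A \emph{cluster} is a $*$-connected component of bad sites. There are at most $C^n$ $*$-connected sets of size $n$ through a given site. Each contains at least $an$ sites at pairwise distance greater than $16$, where $a=33^{-d}$. So a given site lies in a cluster of size at least $n$ with probability at most $(Cp^a)^n$.

Fix a shortest lattice path $\pi$ from $v$ to $w$. The clusters meeting $\pi$ have expected total size at most $Cp^a|\pi|$. A cluster of size $n$ that contains $v$, or separates it from infinity, has a site within distance $n$ of $v$. Hence, with probability at least $1-Cp^a$, the clusters meeting $\pi$ have total size at most $|\pi|$, and no cluster contains $v$ or $w$ or separates either from infinity.

The \emph{exterior boundary} of a finite cluster consists of the sites that are $*$-adjacent to it and joined to infinity by a nearest-neighbour path avoiding it. These sites are good. By a theorem of Kesten (see \cite{Tim}), they form a nearest-neighbour connected set.

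Follow $\pi$ from $v$. Whenever the next site lies in a cluster, move along the exterior boundary of that cluster to the site following the last visit of $\pi$ to it. Both ends of this detour lie on the exterior boundary, since they are joined to $v$ and to $w$, respectively, off the cluster. Each cluster is used at most once, so the resulting path has at most $(1+3^d)|\pi|$ sites.
\end{proof}

\end{document}
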